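\documentclass[11pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\se}{\subseteq}
\newcommand{\ov}{\overline}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\usr}{{\rm usr}(R)}
\newcommand{\unit}{U^\epsilon_{2n}(R,\Lambda)}

\begin{document}

\title{A short proof of homology stability for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Mirzaii and van der
Kallen that the homology of unitary groups stabilizes over every ring of finite
unitary stable rank. The proof covers symplectic and orthogonal groups, and it
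gives a slightly larger stable range.
\end{abstract}

\maketitle

The purpose of this note is to give a short route to the stability theorem of
Mirzaii and van der Kallen \cite[Thm.~4.1]{m-vdk}. That theorem says that
$H_i(\unit,L)\to H_i(U^\ep_{2n+2}(R,\Lambda),L)$ is onto when
$n\ge 2i+\usr+3$ and an isomorphism when $n\ge 2i+\usr+4$. We prove it under the
same hypotheses, with the constants $3$ and $4$ replaced by $0$ and $1$.

The original proof (see also \cite{m-vdk2}) passes through three connectivity
theorems. It starts from van der Kallen's theorem on unimodular sequences
\cite{kall}. A nerve theorem then gives the connectivity of the poset of
isotropic sequences. A second use of the nerve theorem, together with
constructions of Charney \cite{ch}, leads to the poset of hyperbolic sequences.
Later treatments over general rings quote this result \cite{rw-w} or extend it
along the same route \cite{fr,lf-n}. They also lower the constants; for instance
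\cite[Thm.~B]{fr} has surjectivity for $n\ge 2i+\usr+1$. Galatius and
Randal-Williams \cite{g-rw} have a short argument over $\z$, but it uses a
property of linear forms that fails over general rings (remark \ref{why}). For
symplectic groups, Sierra and Wahl \cite{s-w} obtain a better slope by means of
arc complexes.

We treat hyperbolic frames directly, by one induction over all quadratic
modules. Hyperbolic frames and unimodular sets are placed in a single simplicial
complex, and we filter that complex starting from either of its two parts. No
nerve theorem and no poset of totally isotropic sequences is needed. Moreover
the induction asks for only half of the connectivity in van der Kallen's
theorem, and that much can be proved in a few lines. So we use nothing beyond
textbook homotopy theory and group homology. The idea of comparing with
perpendicular unimodular sets is due to Mirzaii and van der Kallen, and that of
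allowing singular quadratic modules is taken from \cite{g-rw} and \cite{fr}.
Stability is deduced in the last section by Quillen's spectral sequence
argument.

\section{Complexes of unimodular sets}

A simplex $\si$ is a finite set of vertices, possibly empty, and $|\si|$ is its
number of vertices. A space is $(-1)$-connected if it is nonempty, and being
$d$-connected is no condition for $d\le-2$.

Let $Y$ be a full subcomplex of a simplicial complex $K$, so that a simplex of
$K$ lies in $Y$ as soon as its vertices do. We call a nonempty simplex $\si$ of
$K$ {\it outer} if it has no vertex in $Y$, and we then put
$Y_\si=\{\tau\in Y:\si\cup\tau\in K\}$. Part (i) of the next lemma is
\cite[Prop.~2.5]{g-rw}; compare also \cite[2.13]{kall}. The two parts together
will do the work of the nerve theorem \cite[Thm.~4.7]{m-vdk2}.

\begin{lem}\label{link}
Let $Y$ be a full subcomplex of $K$ and let $d\ge0$.
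\par{\rm(i)} Suppose $Y_\si$ is $(d-|\si|)$-connected for every outer $\si$.
Then every map from a complex of dimension at most $d$ to $K$ is homotopic to a
map into $Y$.
\par{\rm(ii)} Suppose that $K$ is $d$-connected, that $Y$ is nonempty, and that
$Y_\si$ is $(d+1-|\si|)$-connected for every outer $\si$ with $|\si|\ge2$.
Suppose also that for every outer vertex $w$ the inclusion of the $d$-skeleton
$Y_w^{(d)}$ in $Y$ is null-homotopic. Then $Y$ is $d$-connected.
\end{lem}

\begin{proof}
Let $K_k$ consist of the simplices with at most $k$ vertices outside $Y$, so
$K_0=Y$. One gets $K_k$ from $K_{k-1}$ by attaching, for each outer $\si$ with
$|\si|=k$, the contractible complex $\si*Y_\si$ along $\partial\si*Y_\si$. The
latter is the $(k-1)$-fold suspension of $Y_\si$, so it is $(c-1)$-connected if
$Y_\si$ is $(c-k)$-connected. If this holds for all these $\si$, then up to
homotopy only cells of dimension greater than $c$ are attached, and the pair
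$(K_k,K_{k-1})$ is $c$-connected.

In (i) take $c=d$. We find that $(K,Y)$ is $d$-connected, which gives the
assertion.

In (ii) take $c=d+1$. We find that $(K,K_1)$ is $(d+1)$-connected, so $K_1$ is
$d$-connected. The subcomplex $Y\cup\bigcup_w w*Y_w^{(d)}$ contains the
$(d+1)$-skeleton of $K_1$, so it is $d$-connected too. The given
null-homotopies define a retraction of this subcomplex onto $Y$.
\end{proof}

Throughout, $R$ is an associative ring with $1\ne0$ (over the zero ring all our
groups are trivial), and modules are right modules. A vector in $R^n$ is
{\it unimodular} if its entries generate $R$ as a left ideal. For $m\ge1$, the
{\it stable range condition} $({\rm S}_m)$ asks that whenever
$(a_1,\dots,a_m,b)$ is unimodular, so is $(a_1+t_1b,\dots,a_m+t_mb)$ for some
$t_i\in R$.

Let $M$ be a module and $D$ a left submodule of ${\rm Hom}_R(M,R)$. A finite set
$\si\se M$ is {\it $D$-unimodular} if for each $v\in\si$ some $\phi_v\in D$ is
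$1$ on $v$ and $0$ on the rest of $\si$. For such a $\si$, let $D_\si$ consist
of the forms in $D$ that vanish on $\si$. Then for a finite set $\tau\se M$,
\begin{equation}\label{union}
\tau\text{ is $D_\si$-unimodular}\iff
\si\cap\tau=\emptyset\text{ and }\si\cup\tau\text{ is $D$-unimodular}.
\end{equation}
To go from left to right, replace $\phi_v$ by
$\phi_v-\sum_{u\in\tau}\phi_v(u)\phi_u$ for $v\in\si$, where the $\phi_u$ are
taken in $D_\si$. The converse is immediate.

\begin{dfn}
For a subset $S\se M$, let $\cU(S,D)$ be the simplicial complex of
$D$-unimodular subsets of $S$. We write $\rk(S,D)\ge r$ if there are a submodule
$F\se S$ and forms $\phi_1,\dots,\phi_r\in D$ that are {\it coordinates} on $F$,
that is, define an isomorphism $F\to R^r$.
\end{dfn}

\begin{lem}\label{rank}
Assume $({\rm S}_m)$ and let $\si\se M$ be $D$-unimodular with $|\si|=k$. If
$\rk(S,D)\ge r\ge m+k$, then $\rk(S,D_\si)\ge r-k$.
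\end{lem}

\begin{proof}
By \eqref{union} and induction we may assume $\si=\{v\}$. Take $F$ and
$\phi_1,\dots,\phi_r$ as in the definition. Subtracting from $\phi_v$ a linear
combination of the $\phi_i$, we get a form $\chi\in D$ that vanishes on $F$ and
for which $(\phi_1(v),\dots,\phi_r(v),\chi(v))$ is unimodular. So there is a
linear combination $\theta$ of $\phi_{m+1},\dots,\phi_r,\chi$ such that
$(\phi_1(v),\dots,\phi_m(v),\theta(v))$ is unimodular.

The $\phi_i$ remain coordinates on $F$ when we add to one of them a multiple of
another or of $\chi$. By $({\rm S}_m)$, adding multiples of $\theta$ to
$\phi_1,\dots,\phi_m$ makes $(\phi_1(v),\dots,\phi_m(v))$ unimodular. As $r>m$,
further such operations give $\phi_r(v)=1$, and then $\phi_i(v)=0$ for all
$i<r$. Now $\phi_1,\dots,\phi_{r-1}$ lie in $D_\si$ and are coordinates on
$F\cap\ker\phi_r$.
\end{proof}

The next result is a weak form of van der Kallen's theorem
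\cite[Thm.~2.6]{kall}. We use his method, but in the weaker range a single
application of lemma \ref{link} is enough.

\begin{thm}\label{linear}
Assume $({\rm S}_m)$ and let $d\ge-1$. If $\rk(S,D)\ge 2d+m+2$, then $\cU(S,D)$
is $d$-connected.
\end{thm}

\begin{proof}
We use induction on $d$. Put $r=2d+m+2\ge1$, take $F$ and $\phi_1,\dots,\phi_r$
as above, and choose $x\in F$ with $\phi_r(x)=1$. Then $x$ is a vertex, which
settles $d=-1$.

Let $d\ge0$. Put $F'=F\cap\ker\phi_r$ and consider the full subcomplex
$Y=\cU(F',D)$. Let $\si$ be outer with $k=|\si|\le d+1$. Then
$Y_\si=\cU(F',D_\si)$ by \eqref{union}. Since $r-1\ge m+k$, lemma \ref{rank}
gives
\[
\rk(F',D_\si)\ge r-1-k\ge 2(d-k)+m+2,
\]
so $Y_\si$ is $(d-k)$-connected by induction. By lemma \ref{link}(i), every
sphere of dimension at most $d$ in $\cU(S,D)$ can be moved into $Y$. As $\phi_r$
vanishes on $F'$, \eqref{union} shows that $\cU(S,D)$ contains the cone $x*Y$.
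The sphere contracts in this cone.
\end{proof}

\section{Quadratic modules and hyperbolic frames}

Fix an involution $r\mapsto\ov r$ of $R$ (so $\ov{rs}=\ov s\,\ov r$), a central
element $\ep$ with $\ep\ov\ep=1$, and a form parameter $\Lambda$. Thus $\Lambda$
is an additive subgroup of $R$ with $\ov r\Lambda r\se\Lambda$ for all $r$ and
\[
\{r-\ep\ov r:r\in R\}\se\Lambda\se\{r\in R:r+\ep\ov r=0\}.
\]
A {\it quadratic module} is a module $M$ with a biadditive map
$h:M\times M\to R$ and a map $q:M\to R/\Lambda$ such that
\begin{gather*}
h(xa,yb)=\ov a\,h(x,y)\,b,\qquad h(y,x)=\ep\,\ov{h(x,y)},\\
q(xa)=\ov a\,q(x)\,a,\qquad q(x+y)=q(x)+q(y)+h(x,y)\bmod\Lambda,
\end{gather*}
and $h(x,x)=c+\ep\ov c$ whenever $c$ represents $q(x)$. We allow $h$ to be
singular, so every submodule of $M$ is again a quadratic module. The group of
automorphisms of $M$ preserving $h$ and $q$ is written $U(M)$. The group $\unit$
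is $U(R^{2n})$, where the {\it hyperbolic space} $R^{2n}$ carries
\[
h(x,y)=\sum_{i=1}^n(\ov{x_{2i-1}}\,y_{2i}+\ep\,\ov{x_{2i}}\,y_{2i-1}),\qquad
q(x)=\sum_{i=1}^n\ov{x_{2i-1}}\,x_{2i}\bmod\Lambda .
\]

A vector $x$ is {\it isotropic} if $q(x)=0$, and then also $h(x,x)=0$. The word
perpendicular and the symbol $\perp$ refer to $h$. A {\it hyperbolic pair}
$(e,f)$ consists of isotropic vectors with $h(e,f)=1$. It gives decompositions
\[
M=eR\oplus fR\oplus\{e,f\}^\perp,\qquad e^\perp=eR\oplus\{e,f\}^\perp .
\]
A {\it hyperbolic $k$-frame}, or just {\it $k$-frame}, is a set $\si$ of $k$
mutually perpendicular hyperbolic pairs. Its vectors span a copy of the
hyperbolic space $R^{2k}$, and $M$ is the direct sum of this span and
$\si^\perp$. Isometries of either summand will be extended to $M$ by the
identity on the other. We write $g(M)\ge n$ if $M$ contains an $n$-frame.

\begin{dfn}
As in \cite{m-vdk}, condition $({\rm T}_n)$ asks that the elementary subgroup of
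$\unit$ be transitive on the unimodular vectors of $R^{2n}$ with any given value
of $q$. The {\it unitary stable rank} $\usr$ is the least $m\ge1$ for which both
$({\rm S}_m)$ and $({\rm T}_{m+1})$ hold, and is infinite if there is none.
\end{dfn}

For the rest of the paper $m=\usr$ is finite. Of $({\rm T}_{m+1})$ we use only
that the whole group $U(R^{2m+2})$ is transitive on these sets. The three lemmas
below are known in substance; compare \cite[Chap.~VI, Sec.~4]{knus} and
\cite[Sec.~3]{fr}. The isometries in the first of them are the Eichler
transformations.

\begin{lem}\label{eich}
Let $e\in M$ be isotropic.
\par{\rm(i)} Adding multiples of $e$ to vectors of $e^\perp$ changes neither $h$
nor $q$.
\par{\rm(ii)} If $h(e,y)=1$, then $(e,y+ea)$ is a hyperbolic pair for some
$a\in R$.
\par{\rm(iii)} If $(e,f)$ and $(e,f')$ are hyperbolic pairs, there is an
$A\in U(M)$ with $Ae=e$, $Af=f'$ and $Ax\in x+eR$ for all $x\in e^\perp$.
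\end{lem}

\begin{proof}
Part (i) is immediate from the axioms, and (ii) follows from
$q(ea+y)=q(y)+\ov a$. In (iii), both $\{e,f\}^\perp$ and $\{e,f'\}^\perp$ are
complements of $eR$ in $e^\perp$. By (i), projection along $eR$ is an isometry
from the first onto the second. Extend it by $e\mapsto e$, $f\mapsto f'$.
\end{proof}

So two hyperbolic pairs with the same first vector lie in one $U(M)$-orbit. The
same holds if they share the second vector, because $(f\ep,e)$ is a hyperbolic
pair whenever $(e,f)$ is.

\begin{lem}\label{form}
Let $(e_1,f_1),\dots,(e_{m+1},f_{m+1})$ be an $(m+1)$-frame in $M$ and let
$\phi:M\to R$ be linear and surjective. Then $\phi(Af_1)=1$ for some
$A\in U(M)$.
\end{lem}

\begin{proof}
Let $V$ be the span of the frame and $E$ the span of $e_1,\dots,e_m$. Write a
vector on which $\phi$ is $1$ as $\sum_{i\le m}f_ib_i+e+p$, with $e\in E$ and
$p$ perpendicular to the first $m$ pairs. Then
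$\phi(f_1),\dots,\phi(f_m),\phi(e+p)$ generate $R$ as a right ideal. Applying
$({\rm S}_m)$ to their conjugates, we find $t_1,\dots,t_m$ such that the
elements $\phi(f_i+(e+p)t_i)$ generate $R$ as a right ideal.

For $i\le m$, parts (ii) and (iii) of lemma \ref{eich}, applied to $e_i$ and
$y=f_i+pt_i$, give an $A_i\in U(M)$ with $A_iE=E$ which, modulo $E$, sends $f_i$
to $f_i+pt_i$ and fixes $p$ and the other $f_j$. So $B=A_1\cdots A_m$ satisfies
$BE=E$ and $Bf_i\equiv f_i+pt_i \bmod E$. Hence $BV$ contains the vectors
$f_i+(e+p)t_i$, and $\phi B$ maps $V$ onto $R$.

On the hyperbolic space $V\simeq R^{2m+2}$ the form $\phi B$ equals $h(v,-)$ for
some $v\in V$, and $v$ is unimodular because this form is onto. Let $r$
represent $q(v)$. By $({\rm T}_{m+1})$ there is a $C\in U(V)$ with
$C(e_1+f_1r)=v$. Then
\[
\phi(BCf_1)=h(v,Cf_1)=h(e_1+f_1r,f_1)=1,
\]
so we may take $A=BC$.
\end{proof}

We call a finite subset of $M$ {\it $h$-unimodular} if it is $D$-unimodular for
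$D=\{h(y,-):y\in M\}$.

\begin{lem}\label{witt}
Let $g(M)\ge n\ge m+k$.
\par{\rm(i)} The group $U(M)$ is transitive on ordered $k$-frames, and
$g(\si^\perp)\ge n-k$ for every $k$-frame $\si$.
\par{\rm(ii)} If $\tau$ is an $h$-unimodular set of $k$ vectors, then
$g(\tau^\perp)\ge n-k$.
\end{lem}

\begin{proof}
We may assume $k\ge1$. Fix an $n$-frame $(e_1,f_1),\dots,(e_n,f_n)$.

(i) Let $(e,f)$ be the first pair of an ordered $k$-frame. By lemma \ref{form}
for $\phi=h(e,-)$, there is an $A\in U(M)$ such that $(e,Af_1)$ is a hyperbolic
pair. This pair shares a vector with $(e,f)$ and a vector with $(Ae_1,Af_1)$. So
an isometry takes $(e,f)$ to $(e_1,f_1)$, and it takes the other pairs into
$\{e_1,f_1\}^\perp$. Continuing inside that module, we move the given frame to
$(e_1,f_1),\dots,(e_k,f_k)$. Both assertions follow.

(ii) We first show that $g(\ker\phi)\ge n-1$ for every surjective linear form
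$\phi$ on $M$. By lemma \ref{form} we may choose the $n$-frame so that
$\phi(f_1)=1$. The map $x\mapsto x-f_1\phi(x)$ sends $\{e_1,f_1\}^\perp$ into
$\ker\phi$, and it preserves $h$ and $q$ by lemma \ref{eich}(i). So it carries
the last $n-1$ pairs to an $(n-1)$-frame in $\ker\phi$.

Now let $\tau=\{w_1,\dots,w_k\}$ and choose $y_i$ with $h(y_i,w_j)=\delta_{ij}$.
The form $h(w_j,-)$ is surjective on $\{w_1,\dots,w_{j-1}\}^\perp$, since this
module contains $y_j$ and $h(w_j,y_j)=\ep$. Apply the preceding paragraph for
$j=1,\dots,k$ in turn; this is allowed because $n-(j-1)\ge m+1$.
\end{proof}

\section{The complex of hyperbolic frames}

Let $\cH(M)$ be the simplicial complex whose vertices are the hyperbolic pairs
of $M$ and whose simplices are the frames. Let $\cU'(M)$ be the complex of
$h$-unimodular sets of isotropic vectors. The vectors of such a set need not be
perpendicular to each other. For an $n$-frame $(e_1,f_1),\dots,(e_n,f_n)$, the
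span of the $f_i$ consists of isotropic vectors and has the $h(e_i,-)$ as
coordinates. So theorem \ref{linear} shows, for $d\ge-1$, that
\begin{equation}\label{uprime}
\cU'(M)\text{ is $d$-connected if }g(M)\ge 2d+m+2 .
\end{equation}
We transfer this statement to $\cH(M)$ without loss.

\begin{thm}\label{conn}
Let $M$ be a quadratic module and $d\ge-1$. If $g(M)\ge 2d+m+2$, then $\cH(M)$
is $d$-connected.
\end{thm}

\begin{proof}
We use induction on $d$, for all $M$ at once. Put $n=2d+m+2$. As $n\ge1$, the
complex is nonempty, so let $d\ge0$. Then $n\ge m+d+2$, so lemma \ref{witt}
applies to every $k\le d+2$.

Let $K$ be the subcomplex of the join $\cH(M)*\cU'(M)$ formed by the simplices
$\si\cup\tau$ with $\si\in\cH(M)$, $\tau\in\cU'(M)$ and $\si\perp\tau$. Both
$\cH(M)$ and $\cU'(M)$ are full subcomplexes of $K$, and the outer simplices for
either one are the nonempty simplices of the other. In the notation of lemma
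\ref{link},
\[
\cH(M)_\tau=\cH(\tau^\perp),\qquad \cU'(M)_\si=\cU'(\si^\perp).
\]
For the second equality, note that on $\si^\perp$ a form $h(y,-)$ does not
change when $y$ is replaced by its component in $\si^\perp$. We check the three
hypotheses of lemma \ref{link}(ii) for $\cH(M)\se K$.

\smallskip
{\it Step 1: $K$ is $d$-connected.} Let $\si$ be a $k$-frame with
$1\le k\le d+1$. By lemma \ref{witt}(i),
\[
g(\si^\perp)\ge n-k\ge 2(d-k)+m+2,
\]
so $\cU'(\si^\perp)$ is $(d-k)$-connected by \eqref{uprime}. By lemma
\ref{link}(i), every sphere of dimension at most $d$ in $K$ can be moved into
$\cU'(M)$. There it contracts, again by \eqref{uprime}.

\smallskip
{\it Step 2: if $\tau\in\cU'(M)$ has $k\ge2$ vertices, then $\cH(\tau^\perp)$ is
$(d+1-k)$-connected.} We may assume $k\le d+2$. By lemma \ref{witt}(ii),
\[
g(\tau^\perp)\ge n-k\ge 2(d+1-k)+m+2,
\]
and the induction hypothesis applies because $d+1-k<d$.

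\smallskip
{\it Step 3: if $w$ is a vertex of $\cU'(M)$, then the $d$-skeleton of
$\cH(w^\perp)$ is null-homotopic in $\cH(M)$.} By lemma \ref{eich}(ii) there is
a hyperbolic pair $(w,f)$. Put $N=\{w,f\}^\perp$, so that $w^\perp=wR\oplus N$,
and consider the full subcomplex $Y=\cH(N)$ of $\cH(w^\perp)$. Let $\si$ be an
outer simplex with $k=|\si|\le d+1$. Then $Y_\si=\cH(N\cap\si^\perp)$. By lemma
\ref{eich}(i), projection along $wR$ takes $\si$ to a $k$-frame $\si'$ in $N$.
Since $N\perp w$, we have $N\cap\si^\perp=N\cap(\si')^\perp$, and this is the
perpendicular in $M$ of the $(k+1)$-frame $\si'\cup\{(w,f)\}$. By lemma
\ref{witt}(i),
\[
g(N\cap\si^\perp)\ge n-k-1\ge 2(d-k)+m+2,
\]
so $Y_\si$ is $(d-k)$-connected by induction. Lemma \ref{link}(i) now moves the
$d$-skeleton of $\cH(w^\perp)$ into $\cH(N)$, and $\cH(M)$ contains the cone on
$\cH(N)$ with apex $(w,f)$.

\smallskip
By lemma \ref{link}(ii), $\cH(M)$ is $d$-connected.
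\end{proof}

\begin{rem}\label{why}
Step 3 follows one half of the proof of \cite[Thm.~3.2]{g-rw}, where $R=\z$. The
other half moves spheres from $\cH(M)$ into $\cH(w^\perp)$ for one fixed $w$. It
needs large frames in the kernel of a linear form that may fail to be
surjective, and over a general ring these need not exist. For example, let
$R=\mathbb{Q}[s,t]$ and take the form on $R^{2n}$ whose coefficients are the
$2n$ monomials of degree $2n-1$. Every vector in its kernel has all its entries
in the ideal $(s,t)$, so the kernel contains no hyperbolic pair. The complex $K$
lets $w$ vary in such a way that only surjective forms occur.
\end{rem}

\section{Homology stability}

Write $G_n=\unit$, and let $\psi_n:G_n\to G_{n+1}$ extend an isometry by the
identity on the last two coordinates. We apply Quillen's argument to theorem
\ref{conn}. By allowing repeated vertices in the chains, we avoid having to pass
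from $\cH(M)$ to a poset of ordered frames.

\begin{thm}\label{main}
Suppose $\usr$ is finite, and let $L$ be an abelian group with trivial action.
The map
\[
(\psi_n)_*:H_i(\unit,L)\to H_i(U^\ep_{2n+2}(R,\Lambda),L)
\]
is onto if $n\ge 2i+\usr$, and it is an isomorphism if $n\ge 2i+\usr+1$.
\end{thm}

\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. Let $G=G_{n+1}$ and
$X=\cH(R^{2n+2})$. For $p\ge0$ let $C_p$ be the free abelian group on the tuples
$(x_1,\dots,x_p)$ of vertices of $X$ that lie in a common simplex, repetitions
allowed. The differential is the alternating sum of the deletions of one entry,
and $C_0=\z$. This is the augmented ordered chain complex of $X$, shifted by one
degree, so $H_p(C)=\tilde H_{p-1}(X)$ \cite[\S13]{mun}. By theorem \ref{conn}
and universal coefficients, $H_p(C\otimes L)=0$ for $2p\le n+1-m$. Hence the
spectral sequence of $G$ with coefficients in $C\otimes L$ \cite[VII.5]{br}
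satisfies
\begin{equation}\label{abut}
E^1_{p,j}=H_j(G,C_p\otimes L),\qquad
E^\infty_{p,j}=0\ \text{ for }\ 2(p+j)\le n+1-m .
\end{equation}

A tuple determines a partition of $\{1,\dots,p\}$, which records which entries
are equal. If $p\le n+1-m$, then by lemma \ref{witt}(i) the tuples with a given
partition form exactly one orbit. For a partition with $k$ blocks we choose a
representative made of the last $k$ standard hyperbolic pairs, whose stabilizer
is $G_{n+1-k}$. By Shapiro's lemma, $E^1_{p,j}$ is then a direct sum with one
summand $H_j(G_{n+1-k},L)$ for each partition. In particular
$d^1:E^1_{1,i}\to E^1_{0,i}$ is $(\psi_n)_*$.

The differential $d^1:E^1_{2,i}\to E^1_{1,i}$ is zero. Indeed, let $\Gamma$ be
the stabilizer of $(x_1,x_2)$. On the summand $H_i(\Gamma,L)$ the differential
is the difference of the two maps to $H_i(G,C_1\otimes L)$ induced by
$\ell\mapsto(x_2)\otimes\ell$ and $\ell\mapsto(x_1)\otimes\ell$. Let $t\in G$
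interchange $x_1$ and $x_2$ and be the identity on their perpendicular, with
$t=1$ if $x_1=x_2$. As $t$ centralizes $\Gamma$, the two maps differ by the
action of $t$ on $H_i(G,C_1\otimes L)$, and this action is trivial
\cite[III.8]{br}. Therefore
\[
E^2_{0,i}=\operatorname{coker}(\psi_n)_*,\qquad E^2_{1,i}=\ker(\psi_n)_* .
\]

Next we claim that
\begin{equation}\label{rows}
E^2_{p,j}=0\quad\text{if }\ 0\le j<i\ \text{ and }\ p+2j\le n-m .
\end{equation}
Let $\Pi_p$ be the free abelian group on the partitions of $\{1,\dots,p\}$. The
alternating sum of the deletions makes $\Pi$ a chain complex. It is
contractible: a contraction is given by inserting a new first element as a block
by itself. Sending a tuple to its partition is a $G$-invariant chain map
$C\to\Pi$, and it induces a chain map
\[
\alpha:E^1_{*,j}\to\Pi_*\otimes H_j(G,L).
\]
In degrees up to $p+1$, the map $\alpha$ is the direct sum, over all partitions,
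of the stabilization maps $H_j(G_{n+1-k},L)\to H_j(G_{n+1},L)$. Since
$n-p\ge 2j+m$, the induction hypothesis shows that these are bijective for
$k\le p$ and surjective for $k\le p+1$. So $\alpha$ is injective in degree $p$
and surjective in degree $p+1$. If $z\in E^1_{p,j}$ is a cycle, then $\alpha(z)$
is a boundary, hence of the form $\alpha(d^1b)$, and so $z=d^1b$. This proves
\eqref{rows}.

Finally let $\delta$ be $0$ or $1$ and suppose $n\ge 2i+m+\delta$. We must show
that $E^2_{\delta,i}=0$. For $r\ge2$ the differential $d^r$ leaving this position
is zero. The one arriving starts at $(p,j)=(\delta+r,\,i-r+1)$, where $j<i$ and
\[
p+2j=2i+\delta+2-r\le n-m,
\]
so it is zero by \eqref{rows}. Thus $E^2_{\delta,i}=E^\infty_{\delta,i}$. This
group vanishes by \eqref{abut}, because
$2(i+\delta)\le 2i+\delta+1\le n+1-m$.
\end{proof}

\end{document}
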